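# Partial Identification and Inference for the Best of Several Treatments

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the shares of a population for which each of $K$ treatments is best, or within a given tolerance of best, when only the marginal distributions of the potential outcomes are identified. For two treatments the answer is given by the Makarov bounds. We derive the sharp joint identified set for every $K$. It is the core of an explicit convex game, and it keeps this form with covariates and with bounds on selection into treatment. We also determine how far the result extends to other ranks. Bounds on groups of treatments describe the shares for the top $r$ places only if $r=1$ or $r=K-1$. Any fixed number of rank classes can be handled by a linear program of polynomial size, whereas sharp bounds on the total expected rank of a group are NP-hard to compute. We give finite-sample confidence sets and show that the minimax rate for estimating the identified set is $\sqrt{K/n}$, with $n$ observations per treatment.

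## 1 Introduction

This paper asks what an experiment with several arms reveals about which treatment is best for an individual. The treatment with the highest mean outcome may be best for only a minority. The shares of people best served by each treatment matter when one decides which treatments to keep on offer and how much capacity to give them. These shares depend on the joint distribution of the potential outcomes, which is not identified.

With two treatments, the shares are bounded sharply by the inequalities of Makarov (1982) and Rüschendorf (1982), which Fan and Park (2010) brought to program evaluation. With $K\geq3$ treatments, the shares form a vector, and a comparison that favors one treatment uses up probability mass that is needed for other comparisons. To our knowledge, the sharp identified set of this vector has not been characterized. A direct formulation is a multi-marginal transport problem whose size is exponential in $K$.

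We solve this problem for arbitrary marginal distributions. Let $S_j$ be the survival function of the $j$-th potential outcome. A probability vector $s$ is a possible vector of shares if and only if
$$
\sum_{j=1}^K\min\{s_j,S_j(y)\}\ \geq\ \max_{j}S_j(y)\qquad\text{for all }y .
$$
This set is the core of a convex game. Its vertices and the sharp bounds on any linear function of the shares therefore have closed forms. The same structure holds when we allow a tolerance, condition on covariates, or know the marginal distributions only up to bands.

We then turn to the other ranks. The description by bounds on groups of treatments fails for the top two of four treatments. A linear program of polynomial size nevertheless gives the sharp set whenever the ranks are pooled into a fixed number of classes. Without pooling, the problem is NP-hard even for two-point marginal distributions. Finally, although the identified set involves $2^K$ inequalities, each with up to $K$ estimated functions, we show that it can be estimated at the rate $\sqrt{K/n}$ and no faster.

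The results relate to three strands of the literature. The first concerns distributions of treatment effects (Heckman, Smith and Clements, 1997; Fan and Park, 2010; Firpo and Ridder, 2019). Lee (2021) derives conditional Makarov bounds for two treatments when the marginal distributions are themselves only bounded, and Theorem 2.4 is a sharp joint version of that inequality for $K$ treatments. The closest work on several treatments is Kawakami and Tian (2025), who introduce the probabilities that a given treatment is best and that a given ranking holds, and who bound them one at a time.

The second strand concerns random variables with given marginals. The bound for a single group of treatments, without covariates, can be deduced by combining the Makarov bound with the extremal distributions of a maximum (Lai and Robbins, 1976). Our contribution is that these bounds jointly exhaust the information in the marginals. Our construction is related to Peterson's (1976) bounds for competing risks, where the distribution of the winner is known and the marginals are not. Natarajan, Song and Teo (2009) study the choice probabilities under the particular coupling that maximizes the expected maximum, whereas we describe them under all couplings. Côté and Wang (2026) and Lin, Sun and Wang (2026) study worst-case probabilities of events and order statistics, and Altschuler and Boix-Adserà (2021) prove hardness results for other multi-marginal problems.

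The third strand uses cores to describe identified sets (Artstein, 1983; Galichon and Henry, 2011). There the core arises from an unknown selection out of a random set with a known distribution. Here the distribution of the set of best treatments is unknown too, and the union of the resulting cores turns out to be a core again.

Section 2 contains the model and the identification results. Section 3 describes estimation and confidence sets, and Section 4 gives the rates of convergence. Section 5 works through an example, and Section 6 concludes. All proofs are in the Appendix.

We use the following notation. Write $[K]=\{1,\dots,K\}$, let $\mathcal P_K$ be the set of probability vectors on $[K]$, and put $s(A)=\sum_{j\in A}s_j$. A *survival function* is a function $y\mapsto\Pr(Z>y)$ for a real random variable $Z$. For a set function $v$ with $v(\emptyset)=0$ and $v([K])=1$, the *core* is
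$$
\mathcal C(v)=\{s\in\mathbb R^K:\ s([K])=1,\ s(A)\geq v(A)\text{ for all }A\subseteq[K]\}.
$$
We call $v$ *supermodular*, or a convex game, if $v(A)+v(B)\leq v(A\cup B)+v(A\cap B)$ for all $A$ and $B$.

## 2 Model and Identification

### 2.1 Identification under Unconfoundedness

Let $Y_1,\dots,Y_K$ be real potential outcomes, $D\in[K]$ the treatment received, and $X$ a vector of covariates. We observe $(Y,D,X)$, where $Y=Y_D$. The outcomes may be continuous, discrete or mixed.

**Assumption 2.1.** $(Y_1,\dots,Y_K)$ is independent of $D$ given $X$.

**Assumption 2.2.** $\Pr(D=j\mid X)>0$ almost surely for every $j$.

These assumptions identify $S_j(y|x)=\Pr(Y_j>y\mid X=x)$.

Fix a tolerance $\delta\geq0$. A random treatment $J\in[K]$ is *$\delta$-best* if
$$
Y_J\geq\max_jY_j-\delta\quad\text{almost surely.}\tag{2.1}
$$
For $\delta=0$, it is a best treatment with ties broken in an unspecified way. The parameter of interest is the vector of shares $(\Pr(J=j))_{j\in[K]}$. Its identified set $\Theta_\delta$ consists of the vectors generated by joint distributions of $(Y_1,\dots,Y_K,J,D,X)$ that satisfy the assumptions and (2.1) and reproduce the distribution of the data. Define
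$$
v_\delta(A)=\mathbb E\Big[\sup_{y\in\mathbb R}\Big\{\max_{j\in[K]}S_j(y|X)-\sum_{l\notin A}S_l(y-\delta|X)\Big\}\Big].\tag{2.2}
$$

**Theorem 2.1.** *Under Assumptions 2.1 and 2.2, $v_\delta$ is supermodular and $\Theta_\delta=\mathcal C(v_\delta)$. Without covariates,*
$$
\Theta_\delta=\Big\{s\in\mathcal P_K:\ \sum_{j}\min\{s_j,S_j(y-\delta)\}\geq\max_jS_j(y)\ \text{ for all }y\Big\}.\tag{2.3}
$$

Every point of this set is attained by an explicit joint distribution. For $K=2$, $v_\delta(\{1\})$ is the average of the conditional Makarov lower bounds on $\Pr(Y_1-Y_2>\delta\mid X)$. For general $K$, supermodularity gives the following consequences.

**Corollary 2.2.** *Suppose that Assumptions 2.1 and 2.2 hold.*

*(i) The sharp bounds on $\Pr(J\in A)$ are $v_\delta(A)$ and $1-v_\delta(A^c)$. If $A$ and $A^c$ are nonempty, $v_\delta(A)$ is also the sharp lower bound on $\Pr(\max_{j\in A}Y_j-\max_{l\notin A}Y_l>\delta)$.*

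*(ii) For any chain $A_1\subset A_2\subset\cdots$, one joint distribution attains all the lower bounds $v_\delta(A_i)$.*

*(iii) Let $c\in\mathbb R^K$, and label the treatments so that $c_1\geq\dots\geq c_K$. The sharp lower bound on $\mathbb E[c_J]$ is*
$$
c_K+\sum_{i=1}^{K-1}(c_i-c_{i+1})\,v_\delta(\{1,\dots,i\}).
$$

Upper bounds follow by applying (iii) to $-c$. If the treatments are ordered doses, (ii) says that the bounds on the distribution function of the best dose are attained at all doses at once. This contrasts with the Makarov bounds on the distribution function of a treatment effect, which are sharp only pointwise (Firpo and Ridder, 2019).

The next result shows that, with continuous outcomes, the identified set does not owe its size to ties.

**Proposition 2.3.** *Suppose that Assumptions 2.1 and 2.2 hold and that every $S_j(\cdot|x)$ is continuous. For each $s\in\Theta_0$ and $\eta>0$, there is a joint distribution consistent with the assumptions and the data under which*
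$$
\sum_j\Big|\Pr\big(Y_j>\max_{l\neq j}Y_l\big)-s_j\Big|\leq\eta .
$$

### 2.2 Identification with an Endogenous Treatment

We now drop Assumption 2.1. Let $W=(X,D)$ and $S_j(y|w)=\Pr(Y_j>y\mid W=w)$. The data reveal $S_j(\cdot|x,d)$ only for $d=j$.

**Assumption 2.3.** There are identified survival functions $L_j(\cdot|w)$ and $U_j(\cdot|w)$, jointly measurable in $(y,w)$, such that $L_j\leq S_j\leq U_j$. For $w=(x,j)$, both equal $\Pr(Y>y\mid X=x,D=j)$.

As an example, let the outcomes lie in $[a,b]$, and let Assumption 2.2 hold. Suppose that people who select a higher treatment than $j$ have a stochastically larger $Y_j$ than those who select $j$, and that people who select a lower treatment have a stochastically smaller one. This is Assumption 2.3 with
$$
(L_j,U_j)(y|x,d)=
\begin{cases}
\big(S_j(y|x,j),\ \mathbf 1\{y<b\}\big),&d>j,\\[2pt]
\big(\mathbf 1\{y<a\},\ S_j(y|x,j)\big),&d<j.
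\end{cases}
$$
For two treatments, it is the dominance restriction used by Blundell et al. (2007) and Lee (2021).

Let $\Theta^e_\delta$ be the identified set under Assumption 2.3 alone, and define
$$
v^e_\delta(A)=\mathbb E\Big[\sup_{y}\Big\{\max_jL_j(y|W)-\sum_{l\notin A}U_l(y-\delta|W)\Big\}\Big].
$$

**Theorem 2.4.** *Under Assumption 2.3, $v_\delta^e$ is supermodular and $\Theta^e_\delta=\mathcal C(v_\delta^e)$. The conclusions of Corollary 2.2 hold with $v^e_\delta$ in place of $v_\delta$.*

Different inequalities in this core use opposite ends of the same band, so their joint sharpness is not immediate. The proof gives a treatment with share $s_j$ the survival function $\min\{U_j,\max\{L_j,s_j\}\}$. This makes its outcome as high as possible when it is selected and as low as possible otherwise.

### 2.3 Ranks Other than the First

Applying Theorem 2.1 to $-Y_1,\dots,-Y_K$ settles the problem for the worst treatment. We now consider intermediate ranks. In this subsection the marginal distributions are known, there are no covariates, and $\delta=0$.

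Let $\theta_j$ be the probability that treatment $j$ is among the best $r$, and let $\Theta^{(r)}$ be the identified set of $\theta$. We say that this set is *determined by group bounds* if it contains every vector $\theta$ such that, for each $A$, $\theta(A)$ lies between its minimum and its maximum over $\Theta^{(r)}$.

**Proposition 2.5.** *Let $1\leq r\leq K-1$. The set $\Theta^{(r)}$ is determined by group bounds for all marginal distributions if and only if $r\in\{1,K-1\}$.*

The intermediate cases can still be solved efficiently. Let $r_1,\dots,r_h$ be positive integers with sum $K$. A *classification* is a random map $C:[K]\to[h]$ that puts exactly $r_c$ treatments in class $c$ and satisfies $Y_j\geq Y_l$ whenever $C(j)<C(l)$. For instance, $h=2$ gives the top $r_1$ treatments, and class sizes $(1,K-2,1)$ give the best and the worst jointly.

Suppose that the outcomes take values in a set $\mathcal Z$ of $N$ points. Let $m=(m_1,\dots,m_{h-1})$ range over the nonincreasing sequences in $\mathcal Z$, with $m_0=\infty$ and $m_h=-\infty$.

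**Theorem 2.6.** *A matrix $(\pi_{jc})$ equals $(\Pr(C(j)=c))$ for some joint distribution with the given marginals and some classification if and only if there are nonnegative numbers $g_m$ and $q_{jcmz}$, with $q_{jcmz}=0$ unless $m_c\leq z\leq m_{c-1}$, such that*
$$
\begin{aligned}
\sum_{c,z}q_{jcmz}&=g_m, &\qquad \sum_{j,z}q_{jcmz}&=r_cg_m,\\
\sum_{c,m}q_{jcmz}&=\Pr(Y_j=z), &\qquad \sum_{m,z}q_{jcmz}&=\pi_{jc}.
\end{aligned}\tag{2.4}
$$

This system has $O(KhN^h)$ variables, compared with $N^K$ for the joint distribution. It is of polynomial size for fixed $h$. The next result shows that some restriction on $h$ is needed. Let $R_j$ be the rank of treatment $j$, that is, its class when $h=K$.

**Theorem 2.7.** *(i) It is NP-hard to compute the sharp lower bound on $\sum_{j\in A}\mathbb E[R_j]$ from $A$ and the marginal distributions. This holds even if each outcome takes two values with probability $1/2$ each and all $2K$ values are distinct.*

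*(ii) For each fixed $\epsilon>0$, the identified set of $(\mathbb E[R_j]/K)_{j\in[K]}$ is within Hausdorff distance $\epsilon$, in the maximum norm, of a linear image of a system (2.4) of size polynomial in $K$ and $N$.*

## 3 Estimation and Confidence Sets

We consider a randomized experiment, either in the whole population or within a fixed subgroup.

**Assumption 3.1.** For each $j$ we observe $n$ draws from the distribution of $Y_j$, and all $nK$ draws are independent.

Let $\hat S_j$ be the empirical survival function in arm $j$. The plug-in estimators are
$$
\hat v_\delta(A)=\sup_y\Big\{\max_j\hat S_j(y)-\sum_{l\notin A}\hat S_l(y-\delta)\Big\},\qquad \hat\Theta_\delta=\mathcal C(\hat v_\delta).
$$
Theorem 2.1 applies to the empirical distributions, so $\hat\Theta_\delta$ is never empty. By (2.3), membership can be checked at $O(nK)$ values of $y$, without listing subsets of treatments.

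Any simultaneous bands for the marginal distributions yield a confidence set in closed form.

**Proposition 3.1.** *Suppose that, with probability at least $1-\alpha$, $\hat L_j\leq S_j\leq\hat U_j$ for all $j$. Then, with probability at least $1-\alpha$, the sets*
$$
CS_\delta=\Big\{s\in\mathcal P_K:\ \sum_j\min\{s_j,\hat U_j(y-\delta)\}\geq\max_j\hat L_j(y)\ \text{ for all }y\Big\}
$$
*contain $\Theta_\delta$ for all $\delta\geq0$. If $\hat L_j\leq\hat U_j$ are survival functions, $CS_\delta$ is exactly the union of the identified sets over all marginal distributions within the bands.*

Projecting separate bands can add up the errors of $K$ arms. The next section gives an alternative that exploits the independence of the arms.

## 4 Rates of Convergence

The following bound holds for all distributions. In particular, the suprema in (2.2) need not be attained at a unique point.

**Theorem 4.1.** *Let Assumption 3.1 hold, let $\mathcal A$ be a nonempty family of subsets of $[K]$, and let $\alpha\in(0,1)$. With probability at least $1-\alpha$,*
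$$
\sup_{\delta\geq0}\max_{A\in\mathcal A}|\hat v_\delta(A)-v_\delta(A)|\ \leq\ \epsilon_n:=\sqrt{\frac{\log(4K/\alpha)}{2n}}+3\sqrt{\frac{\log(10|\mathcal A|/\alpha)}{n}} .
$$
*On this event, $\{s\in\mathcal P_K:s(A)\geq\hat v_\delta(A)-\epsilon_n\text{ for all }A\in\mathcal A\}$ contains $\Theta_\delta$ for every $\delta\geq0$.*

The lower and upper bounds for all individual treatments use at most $2K$ subsets, so they are estimated at the rate $\sqrt{\log K/n}$. The whole identified set uses $2^K$ subsets, which gives $\sqrt{K/n}$. We have not optimized the constants, but the latter rate cannot be improved. Let $d_H$ be the Hausdorff distance in the $\ell_1$ norm.

**Theorem 4.2.** *Let Assumption 3.1 hold. There is a universal constant $c_0$ such that, for all $K\geq2$, $n\geq1$ and $\delta\geq0$,*
$$
\frac1{28}\min\Big\{1,\sqrt{\frac{K-1}{n}}\Big\}\leq\inf_{\tilde\Theta}\sup\,\mathbb E\,d_H(\tilde\Theta,\Theta_\delta)\leq\sup\,\mathbb E\,d_H(\hat\Theta_\delta,\Theta_\delta)\leq c_0\min\Big\{1,\sqrt{\frac Kn}\Big\}.
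$$
*The suprema are over all marginal distributions, and the infimum is over estimators whose values are nonempty compact subsets of $\mathcal P_K$.*

## 5 A Numerical Illustration

Consider four treatments and $\delta=0$. Treatment 1 is safe and always yields 1. Treatment 2 yields 2 with probability 0.5 and 0 otherwise. Treatments 3 and 4 each yield 3 with probability 0.2 and 0 otherwise. Formula (2.2) gives the following values.

| Group $A$ | $v_0(A)$ |
|---|---|
| $\{1\}$, $\{2\}$ | 0.1 |
| $\{3\}$, $\{4\}$ | 0 |
| $\{1,2\}$ | 0.6 |
| $\{1,3\}$, $\{1,4\}$, $\{2,3\}$, $\{2,4\}$ | 0.3 |
| $\{3,4\}$ | 0.2 |
| $\{1,2,3\}$, $\{1,2,4\}$ | 0.8 |
| $\{1,3,4\}$, $\{2,3,4\}$ | 0.5 |

The sharp individual bounds are $s_1,s_2\in[0.1,0.5]$ and $s_3,s_4\in[0,0.2]$. The pairwise Makarov lower bounds for treatment 2 against its three rivals are 0.5, 0.3 and 0.3. Combining them by Bonferroni's inequality gives only $s_2\geq0$.

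The individual bounds also lose information. They allow $s=(0.5,0.5,0,0)$, whereas $s_3+s_4\geq0.2$ must hold. Suppose that the treatments cost $0$, $1$, $3$ and $3$. Corollary 2.2 shows that the average cost of giving everyone a best treatment has the sharp bounds $[0.9,1.7]$. The individual bounds give $[0.5,1.7]$.

## 6 Conclusion

The marginal distributions of $K$ potential outcomes restrict the distribution of the best treatment to the core of an explicit convex game, and they imply nothing further. This structure survives covariates, tolerances and band restrictions on selection. Among the top-$r$ problems, it is special to the best and the worst treatment. Pooled ranks remain tractable by linear programming, while exact bounds on total expected ranks are computationally hard.

Two questions are not addressed here. Our inference results do not cover continuous covariates, for which the conditional survival functions in (2.2) must be estimated. We have also left the dependence among potential outcomes unrestricted, and shape restrictions on individual dose responses could tighten the set.

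## References

Altschuler, J. M. and E. Boix-Adserà (2021). Hardness results for multimarginal optimal transport problems. *Discrete Optimization* 42, 100669.

Artstein, Z. (1983). Distributions of random sets and random selections. *Israel Journal of Mathematics* 46, 313–324.

Blundell, R., A. Gosling, H. Ichimura and C. Meghir (2007). Changes in the distribution of male and female wages accounting for employment composition using bounds. *Econometrica* 75, 323–363.

Bonsma, P., T. Epping and W. Hochstättler (2006). Complexity results on restricted instances of a paint shop problem for words. *Discrete Applied Mathematics* 154, 1335–1343.

Côté, B. and R. Wang (2026). The upper copula capacity. arXiv:2611.25237.

Fan, Y. and S. S. Park (2010). Sharp bounds on the distribution of treatment effects and their statistical inference. *Econometric Theory* 26, 931–951.

Firpo, S. and G. Ridder (2019). Partial identification of the treatment effect distribution and its functionals. *Journal of Econometrics* 213, 210–234.

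Galichon, A. and M. Henry (2011). Set identification in models with multiple equilibria. *Review of Economic Studies* 78, 1264–1298.

Heckman, J. J., J. Smith and N. Clements (1997). Making the most out of programme evaluations and social experiments. *Review of Economic Studies* 64, 487–535.

Kawakami, Y. and J. Tian (2025). Potential outcome rankings for counterfactual decision making. arXiv preprint.

Lai, T. L. and H. Robbins (1976). Maximally dependent random variables. *Proceedings of the National Academy of Sciences* 73, 286–288.

Lee, S. (2021). Partial identification and inference for conditional distributions of treatment effects. arXiv:2108.00723.

Lin, L., L. Sun and R. Wang (2026). Optimal transport and risk measurement for order statistics. arXiv:2611.39372.

Makarov, G. D. (1982). Estimates for the distribution function of a sum of two random variables when the marginal distributions are fixed. *Theory of Probability and Its Applications* 26, 803–806.

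Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Annals of Probability* 18, 1269–1283.

Natarajan, K., M. Song and C.-P. Teo (2009). Persistency model and its applications in choice modeling. *Management Science* 55, 453–469.

Peterson, A. V. (1976). Bounds for a joint distribution function with fixed sub-distribution functions: Application to competing risks. *Proceedings of the National Academy of Sciences* 73, 11–13.

Rüschendorf, L. (1982). Random variables with maximum sums. *Advances in Applied Probability* 14, 623–632.

Rüschendorf, L. (2009). On the distributional transform, Sklar's theorem, and the empirical copula process. *Journal of Statistical Planning and Inference* 139, 3921–3927.

Shapley, L. S. (1971). Cores of convex games. *International Journal of Game Theory* 1, 11–26.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

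## Appendix A Mathematical Proofs

We use the following theorem of Shapley (1971). For a permutation $\sigma$ of $[K]$, define the vector $s^\sigma(v)$ by
$$
s^\sigma_{\sigma(i)}(v)=v(\{\sigma(1),\dots,\sigma(i)\})-v(\{\sigma(1),\dots,\sigma(i-1)\}).
$$
If $v$ is supermodular, then $\mathcal C(v)$ is the convex hull of these $K!$ vectors.

For a distribution function $F$, write $F^{-1}(u)=\inf\{y:F(y)\geq u\}$. For $u\in(0,1)$, we have $F^{-1}(u)\leq y$ if and only if $u\leq F(y)$.

### A.1 Two Lemmas

**Lemma A.1.** *Let $T$ be a real random variable, $E$ an event, and $S=1-F$ a survival function. Suppose that, for all $y$,*
$$
\Pr(E,\,T>y)\leq S(y),\qquad \Pr(E^c,\,T\leq y)\leq F(y).\tag{A.1}
$$
*Using one additional independent uniform variable, one can construct a random variable $Z$ with survival function $S$ such that, almost surely, $Z\geq T$ on $E$ and $Z\leq T$ on $E^c$.*

*Proof.* Let $\xi$ be uniform on $(0,1)$ and independent of $(T,\mathbf 1_E)$. When $T=t$, set
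$$
V=\begin{cases}
\Pr(E^c,T<t)+\xi\Pr(E^c,T=t)&\text{on }E^c,\\
\Pr(E^c)+\Pr(E,T<t)+\xi\Pr(E,T=t)&\text{on }E.
\end{cases}
$$
This is the distributional transform (Rüschendorf, 2009), applied on each event. Hence $V$ is uniform on $(0,\Pr(E^c))$ given $E^c$ and uniform on $(\Pr(E^c),1)$ given $E$. So $V$ is uniform on $(0,1)$, and $Z=F^{-1}(V)$ has survival function $S$.

On $E^c\cap\{T\leq y\}$ we have $V\leq\Pr(E^c,T\leq y)\leq F(y)$, and so $Z\leq y$. On $E\cap\{T>y\}$ we have $V\geq1-\Pr(E,T>y)\geq F(y)$. Since $V\neq F(y)$ almost surely, $Z>y$ almost surely on that event. Letting $y$ range over the rationals proves both inequalities. ∎

**Lemma A.2.** *Let $L_j\leq U_j$, $j\in[K]$, be survival functions, let $\delta\geq0$, and define*
$$
\varphi(A,y)=\max_jL_j(y)-\sum_{l\notin A}U_l(y-\delta),\qquad v(A)=\sup_y\varphi(A,y).
$$
*Then $v$ is nonnegative and supermodular, with $v(\emptyset)=0$ and $v([K])=1$. For $s\in\mathcal P_K$, the following are equivalent.*

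*(a) There are random variables $Y_j$ with survival functions between $L_j$ and $U_j$ and a $\delta$-best treatment $J$ with distribution $s$.*

*(b) $s\in\mathcal C(v)$.*

*(c) $\sum_l\min\{s_l,U_l(y-\delta)\}\geq\max_jL_j(y)$ for all $y$.*

*Proof.* Letting $y\to\infty$ gives $v\geq0$, and letting $y\to-\infty$ gives $v([K])=1$. Since $L_j(y)\leq U_j(y-\delta)$, we have $\varphi(\emptyset,y)\leq0$, so $v(\emptyset)=0$.

Take sets $A,B$ and numbers $y_1,y_2$. If $y_1\geq y_2$, then
$$
\varphi(A\cap B,y_1)+\varphi(A\cup B,y_2)-\varphi(A,y_1)-\varphi(B,y_2)=\sum_{l\in A\setminus B}\{U_l(y_2-\delta)-U_l(y_1-\delta)\}\geq0 .
$$
If $y_1<y_2$, exchange the roles of $(A,y_1)$ and $(B,y_2)$. In both cases,
$$
\varphi(A,y_1)+\varphi(B,y_2)\leq v(A\cap B)+v(A\cup B).
$$
Taking suprema proves supermodularity.

*(a) implies (b).* Fix $A$, $y$ and $j$. If $j\notin A$, then $L_j(y)-\sum_{l\notin A}U_l(y-\delta)\leq0\leq s(A)$. If $j\in A$, consider the event that $Y_j>y$ and $Y_l\leq y-\delta$ for all $l\notin A$. On this event, no treatment outside $A$ is within $\delta$ of the best, so $J\in A$. Its probability is at least $L_j(y)-\sum_{l\notin A}U_l(y-\delta)$. Hence $s(A)\geq\varphi(A,y)$.

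*(b) is equivalent to (c).* This follows from the identity
$$
\min_{A\subseteq[K]}\Big\{s(A)+\sum_{l\notin A}U_l(y-\delta)\Big\}=\sum_l\min\{s_l,U_l(y-\delta)\}.
$$

*(c) implies (a).* Draw $J$ from $s$. With an independent uniform variable $\xi_0$, set $M=(1-U_J)^{-1}(1-s_J\xi_0)$, where $(1-U_j)^{-1}$ is the quantile function of the distribution function $1-U_j$. Then
$$
\Pr(J=j,\,M>y)=\min\{s_j,U_j(y)\}.
$$
Let $S_j=\min\{U_j,\max\{L_j,s_j\}\}$. This function is nonincreasing and right-continuous, and it lies between $L_j$ and $U_j$. It is therefore a survival function.

For each $j$, we apply Lemma A.1 with $E=\{J=j\}$, $T=M+\delta\mathbf 1\{J\neq j\}$ and $S=S_j$. The first inequality in (A.1) holds because $\min\{s_j,U_j\}\leq S_j$. For the second, note that
$$
1-\Pr(J\neq j,\,M+\delta\leq y)=s_j+\sum_{l\neq j}\min\{s_l,U_l(y-\delta)\}.
$$
The right side is at least $s_j$, and by (c) it is at least $L_j(y)$. It is thus at least $S_j(y)$.

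We obtain variables $Y_j$ with survival functions $S_j$ such that $Y_J\geq M$ and $Y_l\leq M+\delta$ for $l\neq J$. Hence $J$ is $\delta$-best. ∎

### A.2 Proof of Theorems 2.1 and 2.4

We start with Theorem 2.4. Let $v(\cdot|w)$ be the set function of Lemma A.2 for the bands at $w$. By right-continuity, its supremum can be taken over rational $y$, so it is measurable in $w$. The function $v^e_\delta=\mathbb E[v(\cdot|W)]$ is an average of supermodular functions and is therefore supermodular.

For any admissible joint distribution, Lemma A.2 applied conditionally gives $\Pr(J\in A\mid W)\geq v(A|W)$ almost surely. Taking expectations shows that $\Theta_\delta^e\subseteq\mathcal C(v^e_\delta)$.

Conversely, let $s\in\mathcal C(v^e_\delta)$. By Shapley's theorem, $s=\sum_\sigma\lambda_\sigma s^\sigma(v^e_\delta)$ for some probability weights $\lambda_\sigma$. Define
$$
s(w)=\sum_\sigma\lambda_\sigma\,s^\sigma\big(v(\cdot|w)\big).
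$$
This vector is measurable in $w$ and belongs to $\mathcal C(v(\cdot|w))$. Since $s^\sigma$ is linear in the set function, $\mathbb E[s(W)]=s$.

Draw $W$ from its observed distribution. Given $W=w$, generate $(Y_1,\dots,Y_K,J)$ by the construction in Lemma A.2 with shares $s(w)$. That construction consists of explicit distributional and quantile transforms of independent uniform variables, so it is jointly measurable in $w$ and those variables. The resulting distribution satisfies (2.1) and Assumption 2.3, and $J$ has distribution $s$. Since $L_d=U_d$ at $w=(x,d)$, it also reproduces the data. This proves $\Theta^e_\delta=\mathcal C(v^e_\delta)$. The last assertion of Theorem 2.4 follows from the argument in Section A.3.

For Theorem 2.1, repeat the proof with $X$ in place of $W$ and $L_j=U_j=S_j$. Draw $D$ from its observed distribution given $X$, conditionally independently of the potential outcomes. Formula (2.3) is part (c) of Lemma A.2. ∎

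### A.3 Proof of Corollary 2.2

Choose a permutation $\sigma$ whose initial segments include the given chain. The vector $s^\sigma(v_\delta)$ lies in $\Theta_\delta$ and satisfies $s(A)=v_\delta(A)$ for every initial segment $A$. This proves (ii). Applied to $A$ and to $A^c$, it also proves the first part of (i).

The event $\{\max_{j\in A}Y_j-\max_{l\notin A}Y_l>\delta\}$ implies $J\in A$. It coincides with $\{J\in A\}$ if $J$ is chosen outside $A$ whenever (2.1) permits. The two probabilities therefore have the same sharp lower bound.

For (iii), summation by parts gives
$$
\sum_jc_js_j=c_K+\sum_{i<K}(c_i-c_{i+1})\,s(\{1,\dots,i\}).
$$
The coefficients are nonnegative, and by (ii) all the terms can be minimized together. ∎

### A.4 Proof of Proposition 2.3

Use the construction of Section A.2 with $\delta=0$, and condition on $X=x$. Then $Y_j=F_j^{-1}(V_j)$, where $F_j=1-S_j(\cdot|x)$. Given $J\neq j$, the variable $V_j$ is uniform on $(0,1-s_j(x))$.

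Fix $\gamma>0$. If $1-s_j(x)>\gamma$, replace $V_j$ on $\{J\neq j\}$ by $V_j-\gamma$ modulo $1-s_j(x)$. This leaves the marginal distribution of $Y_j$ unchanged.

Because $F_j$ is continuous, $F_j^{-1}$ is strictly increasing. Hence the new $Y_j$ is strictly below $M$ on $\{J\neq j,\,V_j>\gamma\}$, while $Y_J\geq M$ is unchanged. The event $\{J\neq j,\,V_j\leq\gamma\}$ has probability at most $\gamma$. So $J$ is the unique best treatment outside an event of probability at most $K\gamma$, and the sum in the proposition is at most $2K\gamma$. Take $\gamma=\eta/(2K)$. ∎

### A.5 Proof of Proposition 2.5

For $r=1$, use Theorem 2.1. For $r=K-1$, the numbers $1-\theta_j$ are the shares of the worst treatment, so the same theorem applies to $-Y_1,\dots,-Y_K$.

Now let $K=4$ and $r=2$. Let $Y_j$ equal $j$ or $j+4$ with probability $1/2$ each, and let $H$ be the set of treatments taking their high value. In each row below, $H$ is uniform on the listed sets, which gives the required marginals.

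| Values of $H$ | $\theta$ |
|---|---|
| $\emptyset$, $\{1,2,3,4\}$ | $(0,0,1,1)$ |
| $\{4\}$, $\{1,2,3\}$ | $(0,\tfrac12,1,\tfrac12)$ |
| $\{1,2\}$, $\{3,4\}$ | $(\tfrac12,\tfrac12,\tfrac12,\tfrac12)$ |
| $\{1,3\}$, $\{2,3,4\}$, $\{1,2\}$, $\{4\}$ | $(\tfrac12,\tfrac14,\tfrac34,\tfrac12)$ |

Consider $\theta^*=(\tfrac14,\tfrac14,1,\tfrac12)$. Each of its coordinates lies between values attained in the table. For each pair $A$, $\theta^*(A)$ is at most an attained value: use row 4 for $\{1,3\}$, row 2 for $\{2,3\}$, row 1 for $\{3,4\}$, and row 3 for the other pairs. All five vectors sum to 2, so taking complements shows that $\theta^*$ satisfies every group bound.

However, $\theta^*\notin\Theta^{(2)}$. Suppose that $\theta_3=1$. When $Y_3=3$, it is below $Y_4$, so $Y_1$ and $Y_2$ must both be low. All three low events have probability $1/2$, so $Y_1$, $Y_2$ and $Y_3$ are almost surely low together or high together. Then $Y_1<Y_2<Y_3$ almost surely, and $\theta_1=0$.

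For general $2\leq r\leq K-2$, add $r-2$ constant outcomes above 8 and $K-r-2$ constant outcomes below 1. ∎

### A.6 Proof of Theorem 2.6

Given a classification, let $M_c$ be the smallest outcome in class $c$, for $c<h$, and write $M=(M_1,\dots,M_{h-1})$. Then $g_m=\Pr(M=m)$ and $q_{jcmz}=\Pr(C(j)=c,M=m,Y_j=z)$ satisfy all the conditions.

Conversely, take a solution of (2.4). The first and third equations give $\sum_mg_m=1$. Draw $m$ with probability $g_m$. The $K\times h$ matrix with entries $\sum_zq_{jcmz}/g_m$ has row sums 1 and column sums $r_c$. Splitting column $c$ into $r_c$ equal parts gives a doubly stochastic matrix, which by Birkhoff's theorem is a mixture of permutation matrices. We can therefore draw a map $C$ with class sizes $r_c$ such that
$$
\Pr(C(j)=c\mid m)=\sum_zq_{jcmz}/g_m .
$$

Given $m$ and $C$, draw $Y_j=z$ with probability proportional to $q_{jC(j)mz}$. The joint probability of $(C(j),m,Y_j)=(c,m,z)$ is then $q_{jcmz}$, so the marginals and $\pi$ are as required. If $C(j)=c<c'=C(l)$, then $Y_j\geq m_c\geq m_{c'-1}\geq Y_l$. Thus $C$ is a classification. ∎

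### A.7 Proof of Theorem 2.7

*(i)* We reduce from the binary paint shop problem. Its input is a word of length $2p$ in which each of $p$ letters occurs twice. A coloring $\tau\in\{-1,1\}^{2p}$ is admissible if the two occurrences of each letter have opposite colors. The task is to find the least number $\kappa$ of indices $i$ with $\tau_i\neq\tau_{i+1}$. Bonsma, Epping and Hochstättler (2006) show that this problem is APX-hard, and hence NP-hard.

For each letter $j$, create a treatment whose two outcome values are the positions $a_j<b_j$ of that letter. These treatments form $A$. For $i=1,\dots,2p-1$, create a further treatment whose outcome $Y'_i$ takes the values $i-\tfrac13$ and $i+\tfrac54$. All values are distinct, and each has probability $1/2$. With
$$
T=\sum_{j\in A}\sum_{i}\mathbf 1\{Y_j>Y'_i\},
$$
we have $\sum_{j\in A}R_j=p(p+1)/2+p(2p-1)-T$. It therefore suffices to recover $\kappa$ from $\max\mathbb E[T]$.

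Let $\sigma_j$ and $\rho_i$ equal $1$ when $Y_j$ and $Y_i'$, respectively, take their high value, and $-1$ otherwise. The indicator $\mathbf 1\{Y_j>Y'_i\}$ is a multilinear polynomial in $(\sigma_j,\rho_i)$. The only integers between the two values of $Y'_i$ are $i$ and $i+1$, so the coefficient of $\sigma_j\rho_i$ is
$$
\tfrac14\big(\mathbf 1\{a_j\in\{i,i+1\}\}-\mathbf 1\{b_j\in\{i,i+1\}\}\big).
$$
Put $\tau_{a_j}=\sigma_j$ and $\tau_{b_j}=-\sigma_j$. This is a bijection between sign vectors $\sigma$ and admissible colorings. Every sign has mean zero, so under any coupling
$$
\mathbb E[T]=T_0+\tfrac14\,\mathbb E\sum_{i=1}^{2p-1}\rho_i(\tau_i+\tau_{i+1}),
$$
where $T_0$ is the value under independence and is computable in polynomial time.

The maximum of the last sum over all $(\sigma,\rho)$ is $2(2p-1-\kappa)$. If $(\sigma^*,\rho^*)$ attains it, then so does $(-\sigma^*,-\rho^*)$, and the equal mixture of these two has the required marginals. Hence
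$$
\max\mathbb E[T]=T_0+\frac{2p-1-\kappa}{2}.
$$

*(ii)* Let $h=\min\{K,\lceil1/\epsilon\rceil\}$, and choose class sizes at most $\lceil K/h\rceil$. Every ranking determines a classification, and every classification can be refined to a ranking. A rank differs from the first rank of its class by at most $\lceil K/h\rceil-1\leq\epsilon K$. The expectation of that first rank is linear in $\pi$, so Theorem 2.6 gives the result. ∎

### A.8 Proof of Proposition 3.1

When the bands cover the true survival functions, the inequality in (2.3) implies the inequality defining $CS_\delta$, for every $\delta$. The second assertion is the equivalence of (a) and (c) in Lemma A.2. ∎

### A.9 Proof of Theorem 4.1

For $B\subseteq[K]$, write $H_B=\sum_{l\in B}S_l$ and $\hat H_B=\sum_{l\in B}\hat S_l$. The point of the next lemma is that its bound does not depend on $|B|$.

**Lemma A.3.** *For every $\epsilon>0$,*
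$$
\Pr\Big(\sup_y|\min\{\hat H_B(y),1\}-\min\{H_B(y),1\}|>\epsilon\Big)\leq5e^{-n\epsilon^2/9}.
$$

*Proof.* We may assume that $\epsilon<1$ and $B\neq\emptyset$. Denote the observations from the arms in $B$ by $Z_i$, and let $y_0=\inf\{y:H_B(y)\leq1\}\in[-\infty,\infty)$.

First consider $y\geq y_0$. The count $N_0=\sum_i\mathbf 1\{Z_i>y_0\}$ has mean at most $n$. Let $G=n\sup_{y\geq y_0}|\hat H_B(y)-H_B(y)|$, and let $e_i$ be independent random signs. By symmetrization, for $\lambda>0$,
$$
\mathbb Ee^{\lambda G}\leq\mathbb E\exp\Big(2\lambda\sup_{y\geq y_0}\Big|\sum_ie_i\mathbf 1\{Z_i>y\}\Big|\Big).
$$
Given the observations, the supremum is at most the largest absolute value of a simple random walk with $N_0$ steps. Lévy's maximal inequality bounds the conditional expectation by $4\cosh(2\lambda)^{N_0}$. Since $N_0$ is a sum of independent indicators,
$$
\mathbb Ee^{\lambda G}\leq4\exp\{n(\cosh(2\lambda)-1)\}.
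$$
Take $\lambda=\epsilon/4$, and use $\cosh(\epsilon/2)-1\leq0.13\,\epsilon^2$ for $\epsilon\leq1$. Markov's inequality gives
$$
\Pr(G>n\epsilon)\leq4e^{-0.12n\epsilon^2}\leq4e^{-n\epsilon^2/9}.
$$

Next consider $y<y_0$, if there is such a $y$. Here $\min\{H_B(y),1\}=1$ and $n\hat H_B(y)\geq N_1:=\sum_i\mathbf 1\{Z_i\geq y_0\}$. The mean $\mu$ of $N_1$ is at least $n$. The Chernoff bound gives
$$
\Pr(N_1<(1-\epsilon)n)\leq\exp\Big\{-\frac{(\mu-(1-\epsilon)n)^2}{2\mu}\Big\}\leq e^{-n\epsilon^2/2}.
$$
Adding the two bounds proves the lemma. ∎

We now prove the theorem. Since $v_\delta\geq0$ and $\max_jS_j\leq1$,
$$
v_\delta(A)=\sup_y\Big(\max_jS_j(y)-\min\{H_{A^c}(y-\delta),1\}\Big)_+,
$$
and the same formula holds for $\hat v_\delta$. Therefore, for all $\delta\geq0$,
$$
|\hat v_\delta(A)-v_\delta(A)|\leq\max_j\|\hat S_j-S_j\|_\infty+\|\min\{\hat H_{A^c},1\}-\min\{H_{A^c},1\}\|_\infty .
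$$
By Massart (1990), $\Pr(\|\hat S_j-S_j\|_\infty>t)\leq2e^{-2nt^2}$. So the first term exceeds $\sqrt{\log(4K/\alpha)/(2n)}$ with probability at most $\alpha/2$. By Lemma A.3 and a union bound, the second term exceeds $3\sqrt{\log(10|\mathcal A|/\alpha)/n}$ for some $A\in\mathcal A$ with probability at most $\alpha/2$. The coverage statement follows from Theorem 2.1. ∎

### A.10 Proof of Theorem 4.2

*Upper bound.* The $\ell_1$ Hausdorff distance between two compact convex sets is the largest difference between their support functions over $\|c\|_\infty\leq1$. In Corollary 2.2(iii), the coefficients $c_i-c_{i+1}$ are nonnegative and sum to at most 2. Hence
$$
d_H(\hat\Theta_\delta,\Theta_\delta)\leq2\max_A|\hat v_\delta(A)-v_\delta(A)|.
$$
Apply Theorem 4.1 with $|\mathcal A|=2^K$, integrate its bound over $\alpha\in(0,1)$, and use $d_H\leq2$.

*Lower bound.* Let $k=K-1$ and $\eta=\min\{1,\sqrt{k/n}\}$, and fix $b>\delta$. For $\omega\in\{0,1\}^k$, let $Y_K=b$. For $j\leq k$, let $Y_j$ equal $2b$ with probability $p^\omega_j=(1+\eta\omega_j)/(2k)$ and 0 otherwise. Then $\sum_jp^\omega_j\leq1$.

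For $B\subseteq[k]$, the supremum defining $v_\delta(B^c)$ is attained at $y\in[\delta,b)$ and equals $1-p^\omega(B)$. Thus
$$
\max_{s\in\Theta_\delta}s(B)=p^\omega(B).
$$

Given an estimator $\tilde\Theta$, put $\tilde u(B)=\max_{s\in\tilde\Theta}s(B)$ and $\ell=d_H(\tilde\Theta,\Theta_\delta)$. Two probability vectors differ on any set by at most half their $\ell_1$ distance, so $|\tilde u(B)-p^\omega(B)|\leq\ell/2$. Let $\hat\omega$ minimize $\max_B|\tilde u(B)-p^{\omega'}(B)|$ over $\omega'\in\{0,1\}^k$. Then $\max_B|p^{\hat\omega}(B)-p^\omega(B)|\leq\ell$, so $\|p^{\hat\omega}-p^\omega\|_1\leq2\ell$. That is,
$$
\ell\geq\frac{\eta}{4k}\sum_{j=1}^k\mathbf 1\{\hat\omega_j\neq\omega_j\}.
$$

Suppose that $\omega$ and $\omega'$ differ only in that $\omega_j=1$ and $\omega'_j=0$. Bounding the Kullback–Leibler divergence of each observation by its chi-square divergence, the divergence between the two data distributions is at most $n\eta^2/(2k-1)\leq1$. By Pinsker's inequality, their total variation distance is at most $1/\sqrt2$.

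Assouad's lemma (Tsybakov, 2009, Theorem 2.12) then shows that, for some $\omega$, the expected number of wrong coordinates is at least $k(1-1/\sqrt2)/2$. For that $\omega$,
$$
\mathbb E[\ell]\geq\frac{(1-1/\sqrt2)\,\eta}{8}\geq\frac{\eta}{28}.\qquad∎
$$
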